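# Blessing of width: generic identifiability of deep belief networks and deep Boltzmann machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sigmoid belief networks, deep belief networks and deep Boltzmann machines stack fully connected layers of binary latent variables. Existing identifiability theory for deep discrete models needs the layers to shrink geometrically with depth. We show that no such shape is needed. Suppose that every layer below the top, of width $K$ say, has at most $2^{K-2}$ parameters at or above it. Then, for almost all parameters, the observed distribution determines the depth, the widths and all weights, up to relabeling the latent units. Uniqueness holds among all networks of the same kind with no more parameters. Identifiability fails once some layer has $2^K$ parameters at or above it. For wide layers, the factor four between these conditions drops to $2+o(1)$, and to $1+o(1)$ for local identifiability. The result covers deep networks of constant width, and latent layers exponentially wider than the data. Parts of the proof resemble Gu's technique of transforming Khatri–Rao products so that selected latent patterns are annihilated.

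## 1. Introduction

Networks with several layers of binary latent variables are among the basic deep generative models. The standard examples are sigmoid belief networks (Neal, 1992), deep belief networks (Hinton, Osindero and Teh, 2006) and deep Boltzmann machines (Salakhutdinov and Hinton, 2009). Their latent units are often read as features or causes. Such a reading presupposes that the distribution of the data determines the units.

Some parameter values are never identifiable, since a unit with zero outgoing weights leaves no trace. The appropriate notion is therefore *generic identifiability* (Allman, Matias and Rhodes, 2009), which allows an exceptional set of measure zero. The usual route to it is Kruskal's (1977) theorem on three-way tensors. That route needs about $2K$ observed variables to resolve $K$ binary latent variables, and in a deep model this price is paid at every layer. Gu and Dunson (2023) require three children per latent unit, and Lee and Gu (2025) require the widths to at least double from each layer to the one below. A network with $L$ latent layers must then have at least $2^L$ observed variables.

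Counting parameters suggests that much more is true. A layer of width $K$ has a distribution with $2^K-1$ degrees of freedom, while the parameters above it are typically polynomial in number. Cueto, Morton and Sturmfels (2010) raised the identifiability question for the one-layer building block, the restricted Boltzmann machine. For deep networks of constant or increasing width, we know of no proof even of local identifiability.

We answer the question for all three deep architectures, up to a factor of four in the parameter count. Each layer only needs two more units than the binary logarithm of the number of parameters at or above it. No relation between the widths of consecutive layers is imposed. We call this the *blessing of width*.

A related technique is that of Gu (2022), developed for models in which each observed variable has a single latent parent. There, conditional probability tables are shifted so that their Khatri–Rao product vanishes on chosen latent patterns. In a fully connected layer a shift typically removes only one of the $2^K$ patterns. We first let each observed unit annihilate about half of the remaining patterns, which gives local identifiability. We then show that local identifiability with one unit deleted supplies as many annihilators as we wish, which gives global identifiability.

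Section 2 defines the models. Section 3 gives the main results and the proof technique. Section 4 allows an arbitrary latent distribution, Section 5 treats estimation, and Section 6 concludes. The remaining proofs are in the Supplement.

## 2. Model setup and identifiability notions

### 2.1. Deep networks with binary units

A network has layers $h^l\in\{0,1\}^{K_l}$ for $l=0,\dots,L$, with all $K_l\ge1$. Only $y=h^0$ is observed. Unit $j$ of layer $l<L$ has a parameter $\theta^l_j=(b^l_j,w^l_j)\in\mathbb R^{1+K_{l+1}}$. We identify any $t=(b,w)$ with the affine function $t(h)=b+w^\top h$, and write $\sigma(x)=1/(1+e^{-x})$.

The joint law $\mathbb P_l$ of $(h^l,\dots,h^L)$ is built from the top down. We start with $\mathbb P_L\propto\exp(c^\top h^L)$, where $c\in\mathbb R^{K_L}$. Step $l$ is then either *directed*,
$$
\mathbb P_l=\mathbb P_{l+1}\cdot\prod_{j}\sigma\big(\theta_j^l(h^{l+1})\big)^{h^l_j}\Big(1-\sigma\big(\theta^l_j(h^{l+1})\big)\Big)^{1-h_j^l},
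$$
or *undirected*,
$$
\mathbb P_l\propto\mathbb P_{l+1}\cdot\exp\Big(\sum_j h^l_j\,\theta^l_j(h^{l+1})\Big).
$$
We assume that every step above an undirected step is undirected. There are three main cases:

- If all steps are directed, we have a sigmoid belief network.
- If only the top step is undirected, we have a deep belief network.
- If all steps are undirected, we have a deep Boltzmann machine.

Let $Q_l$ be the law of $h^l$ under $\mathbb P_l$. Thus $Q_0$ is the observed distribution, and $Q_l$ is determined by $\theta^l$ and $Q_{l+1}$. The number of parameters at or above layer $l$ is
$$
d_l=K_L+\sum_{i=l}^{L-1}K_i(K_{i+1}+1).
$$
The *architecture* consists of the depth, the widths and the kinds of the steps.

### 2.2. Generic and local identifiability

A *symmetry* of the cube $\{0,1\}^K$ permutes the coordinates and complements some of them. Applying a symmetry to a layer turns the joint law of a network into that of another network with the same architecture. Indeed, affine functions stay affine, and complementing a unit in a directed step replaces its $\theta^l_j$ by $-\theta^l_j$. In the undirected part, the energy remains a quadratic form that couples only consecutive layers.

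Two networks are *equivalent* if they have the same depth and widths, and their joint laws agree after a symmetry is applied to each latent layer. The joint law determines the parameters, so equivalence classes within an architecture are finite. Two architectures are *comparable* if they have the same $K_0$ and every step present in both is of the same kind.

**Definition 2.1** (Generic identifiability). An architecture is *generically identifiable* if the following holds for Lebesgue almost all parameters. Every network that has a comparable architecture, at most $d_0$ parameters and the same observed distribution is equivalent to the given one.

This is stronger than the usual definition, which treats the architecture as known. Some bound on the size of the competitor is unavoidable, because one can always add units with zero weights.

**Definition 2.2** (Local identifiability). An architecture is *generically locally identifiable* if the Jacobian of the map from parameters to $Q_0$ has rank $d_0$ almost everywhere.

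## 3. Main theoretical results

### 3.1. Identifiability conditions and their illustrations

We begin with the obstruction that comes from counting.

**Proposition 3.1** (Necessary condition). *If $d_l\ge 2^{K_l}$ for some $l<L$, then the architecture is neither generically identifiable nor generically locally identifiable.*

Our main theorem says that, up to a constant factor, this is the only obstruction.

**Theorem 3.2** (Blessing of width). *Suppose that*
$$
d_l\le 2^{K_l-2}\qquad\text{for all } l<L. \tag{3.1}
$$
*Then the architecture is generically identifiable, and its set of observed distributions has dimension $d_0$.*

For wide layers the constant can be improved, and for local identifiability it becomes exact.

**Theorem 3.3** (Wide layers). *For every $\eta>0$ there is $K^*$ such that the following holds whenever $K_l\ge K^*$ for all $l<L$.*

*(a) If $d_l\le(1-\eta)2^{K_l}$ for all $l<L$, the architecture is generically locally identifiable.*

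*(b) If $d_l\le(1-\eta)2^{K_l-1}$ for all $l<L$, the architecture is generically identifiable.*

Condition (3.1) is mild. It holds for every network with at most $10^{12}$ parameters whose layers below the top have at least 42 units. It also holds for the deep belief network of Hinton, Osindero and Teh (2006) with its label units omitted. That network has widths $(784,500,500,2000)$ and $d_0=1{,}645{,}784<2^{21}$, and it violates the doubling condition at every step.

Two further special cases follow by substituting in (3.1).

**Corollary 3.4.** *(a) A network with $L$ latent layers and constant width $n$ is generically identifiable if $Ln(n+1)+n\le2^{n-2}$.*

*(b) A network with $p$ observed units and one latent layer of $K$ units is generically identifiable if $(p+1)(K+1)-1\le2^{p-2}$.*

For $n=20$, part (a) allows 624 latent layers. Part (b) allows $K$ to be exponential in $p$.

### 3.2. Overview of the proof technique

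We analyze one step at a time. Write $p=K_0$, $K=K_1$, $H=\{0,1\}^K$, $\theta_j=\theta^0_j$ and $\nu=Q_1$. For $J\subseteq[p]$, let $1_J$ be the indicator vector of $J$, and define
$$
\mu_J=\begin{cases}\mathbb P_0(y_j=1\text{ for all }j\in J)&\text{for a directed step},\\[1mm] Q_0(1_J)/Q_0(0)&\text{for an undirected step}.\end{cases}
$$
In either case $\mu=(\mu_J)$ and $Q_0$ determine each other, and
$$
\mu_J=\sum_{h\in H}\nu(h)\prod_{j\in J}f_h(\theta_j),\qquad f_h(t)=F(t(h)). \tag{3.2}
$$
Here $F=\sigma$ for a directed step and $F=\exp$ for an undirected one. So $\mu$ is a Khatri–Rao product applied to $\nu$.

The key device of Gu (2022, Lemma 3.6), which extends one of Xu (2017), is that a linear operation on one factor of such a product is a linear operation on $\mu$. In particular, for any shifts $\Delta_j$,
$$
\sum_{h}\nu(h)\prod_{j\in S}\big(f_h(\theta_j)-\Delta_j\big)=\sum_{J\subseteq S}\mu_J\prod_{j\in S\setminus J}(-\Delta_j).
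$$
Choosing $\Delta_j=f_a(\theta_j)$ annihilates the pattern $a$. We use two other forms of annihilation.

The first concerns the Jacobian. Let $D\subseteq U\subseteq\mathbb R^H$ be subspaces. For $w_1,\dots,w_m\in\mathbb R^K$, define $A_w:U\times D^m\to\mathbb R^{\{0,1\}^m}$ by
$$
A_w(g_0,\dots,g_m)(y)=\sum_{h\in H}\Big(g_0(h)+\sum_{j=1}^m y_jg_j(h)\Big)\exp\Big(\sum_{j=1}^m y_jw_j^\top h\Big). \tag{3.3}
$$
Call $(D,U)$ *$m$-good* if $A_w$ is injective for some $w$. Call $\dim U+m\dim D$ the *load* of the pair. Let $c_m\le 2^m$ be the largest integer such that, for every $K$, all pairs of load at most $c_m$ are $m$-good.

**Lemma 3.5** (Annihilating by halves). *We have $c_m\ge2^{m-1}$ for $m\ge3$, and $c_m=(1-o(1))2^m$ as $m\to\infty$.*

The proof sends $w_m$ to infinity. After rescaling, the response $y_m=1$ annihilates the columns on one side of a threshold, and $y_m=0$ annihilates those on the other side. The problem then splits into two problems with half the load.

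Under (3.1), Lemma 3.5 shows that the model stays locally identifiable when any one observed unit is deleted. This forces a competing parametrization to respond to a change in $\theta_j$ by changing only its own $\theta'_j$. We may then vary the $\theta_j$ freely and independently. Taking linear combinations over different values of $\theta_j$ gives our second form of annihilation, which removes all patterns but one.

**Lemma 3.6** (Annihilating all patterns but one). *Let $p\ge3$, and let $\nu,\nu'$ be positive functions on $H$. Let $O_j\subseteq\mathbb R^{K+1}$ be nonempty open sets and $\psi_j:O_j\to\mathbb R^{K+1}$ arbitrary maps, for $j\in[p]$. Suppose that*
$$
\sum_h\nu(h)\prod_{j\in J}f_h(t_j)=\sum_h\nu'(h)\prod_{j\in J}f_h(\psi_j(t_j)) \tag{3.4}
$$
*for all $J$ with $|J|\le3$ and all $t_j\in O_j$. Then there is a symmetry $\pi$ of $H$ such that $\nu'(\pi h)=\nu(h)$ and $\psi_j(t)(\pi h)=t(h)$ for all $h$, $j$ and $t\in O_j$.*

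*Proof.* The functions $f_h$ are analytic, and $e^{-b}f_h(b,w)\to e^{w^\top h}$ as $b\to-\infty$. Hence they are linearly independent on every open set. For each $i\in[p]$ and $a\in H$, we can therefore choose a finite linear combination $\lambda_{i,a}$ of evaluations at points of $O_i$ such that $\lambda_{i,a}(f_h)=1\{h=a\}$.

Define matrices $G_i$ by $G_i(a,h)=\lambda_{i,a}(f_h\circ\psi_i)$. Put $N=\operatorname{diag}(\nu)$ and $N'=\operatorname{diag}(\nu')$. Take distinct $i,k,j$. Apply $\lambda_{i,a}$ in $t_i$ and $\lambda_{k,a'}$ in $t_k$ to (3.4), first with $J=\{i,k\}$ and then with $J=\{i,k,j\}$. This gives
$$
N=G_iN'G_k^\top,\qquad N\operatorname{diag}\big(f_h(t)\big)=G_iN'\operatorname{diag}\big(f_h(\psi_j(t))\big)G_k^\top\quad(t\in O_j).
$$
The first identity shows that $G_i$ is invertible. Eliminating $G_k$ yields
$$
G_i(a,h)\,\big[f_a(t)-f_h(\psi_j(t))\big]=0\qquad\text{for all }a,h\in H,\ t\in O_j.
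$$
Since $\det G_i\ne0$, some permutation $\pi_i$ of $H$ has $G_i(a,\pi_ia)\ne0$ for all $a$. Therefore $f_{\pi_ia}\circ\psi_j=f_a$ on $O_j$ for every $j\neq i$.

The $f_a$ are distinct on $O_j$, so at most one permutation has this property for a given $j$. As $p\ge3$, all the $\pi_i$ equal a single $\pi$. Since $F$ is injective, $\psi_j(t)(\pi a)=t(a)$ for all $j$. Equation (3.4) with $J=\{j\}$ and linear independence then give $\nu'(\pi a)=\nu(a)$.

Finally, $O_j$ spans $\mathbb R^{K+1}$, so each coordinate of $a$ is an affine function of $\pi a$. A nonconstant affine function on the cube with values in $\{0,1\}$ is a coordinate or its complement. Hence the bijection $\pi$ is a symmetry. ∎

### 3.3. Connections to and differences from related works

The closest results for deep models are those of Gu and Dunson (2023) and Lee and Gu (2025). Gu (2022) lowers the requirement in a two-latent-layer pyramid from three pure children per unit to two. These works cover sparse graphs, and Lee and Gu cover general response types. We treat neither extension. All of them need geometrically shrinking layers, whereas (3.1) needs only logarithmic width. Lin and Xu (2026) dispense with pure children in Boolean factor models, which have a different link function.

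For a single undirected step, Montúfar and Morton (2017) proved that the model always has the expected dimension. Oneto and Vannieuwenhoven (2023) proved generic identifiability in the range of Kruskal's criterion, where the number of latent units is at most linear in $p$. Our concern is depth, where the latent distribution at each step is itself a complicated marginal.

Several ingredients have precedents.

- Deleting one observed variable recalls the row-deletion condition of Anderson and Rubin (1956) in factor analysis.
- Deducing uniqueness from a Jacobian condition with room to spare is the theme of Casarotti and Mella (2023) for secant varieties.
- The splitting in Lemma 3.5 is in the spirit of Abo, Ottaviani and Peterson (2009) and Draisma (2008).
- The matrix step in Lemma 3.6 is the classical simultaneous diagonalization argument (Harshman, 1972).

## 4. Extension to an arbitrary latent distribution

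The analysis of one step uses only the dimension of the family of latent distributions. A *latent family* is a semialgebraic set of strictly positive distributions on a cube $\{0,1\}^K$, with $K\ge1$. Here and below, weights and biases are identified with their exponentials when we speak of semialgebraic sets. The map $(\theta,\nu)\mapsto\mu$ in (3.2) is then rational. A subset of a semialgebraic set $\Omega$ is *thin* if it lies in a semialgebraic set of dimension less than $\dim\Omega$.

**Theorem 4.1** (One step). *Fix the kind of step. Let $\mathcal N$ and $\mathcal N'$ be latent families on $\{0,1\}^K$ and $\{0,1\}^{K'}$ such that*
$$
p(K'+1)+\dim\mathcal N'\ \le\ d:=p(K+1)+\dim\mathcal N\ \le\ c_{p-1}.
$$
*Put $\Omega=\mathbb R^{p(K+1)}\times\mathcal N$. Then $\mu(\Omega)$ has dimension $d$, and the following holds for $(\theta,\nu)$ outside a thin subset of $\Omega$. If $\mu(\theta,\nu)=\mu(\theta',\nu')$ with $\nu'\in\mathcal N'$, then $K'=K$, and some symmetry $\pi$ satisfies*
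$$
\nu'(\pi h)=\nu(h),\qquad\theta'_j(\pi h)=\theta_j(h)\qquad\text{for all }h\text{ and }j. \tag{4.1}
$$
*The condition $d\le c_{p-1}$ holds whenever $d\le 2^{p-2}$.*

Taking both families to be the whole open simplex gives a latent class model with main effects and an unrestricted distribution of latent attributes. Kruskal-type results for such models need $p\ge2K+1$ items (Chen, Culpepper and Liang, 2020; Gu and Xu, 2021).

**Corollary 4.2** (Unrestricted latent distribution). *For known $K$, the pair $(\theta,\nu)$ is generically identifiable up to a symmetry if $K\ge6$ and $p\ge K+3$. For all sufficiently large $K$, $p\ge K+2$ suffices. It is not generically identifiable if $p\le K$.*

## 5. A statistical consequence

The parameter space is not compact, so uniqueness alone does not rule out good fits with diverging weights. Generically, such fits do not occur. Write $\vartheta\in\mathbb R^{d_0}$ for the full parameter and $[\vartheta]$ for its equivalence class.

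**Proposition 5.1** (Stable recovery). *Assume (3.1). For almost every $\vartheta$ there are $C,\delta>0$ such that, for all $\vartheta'\in\mathbb R^{d_0}$,*
$$
\|Q_0(\vartheta')-Q_0(\vartheta)\|_1<\delta\quad\Longrightarrow\quad\operatorname{dist}(\vartheta',[\vartheta])\le C\,\|Q_0(\vartheta')-Q_0(\vartheta)\|_1 .
$$
*Consequently, given $n$ independent observations from $Q_0(\vartheta)$, any estimator $\hat\vartheta$ whose likelihood is at least that of $\vartheta$ satisfies $\operatorname{dist}(\hat\vartheta,[\vartheta])=O_P(n^{-1/2})$.*

This applies in particular to a maximum likelihood estimator, with no compactness assumption. The constants may be very poor for deep networks.

## 6. Discussion

Generic identifiability of the classical deep binary architectures is governed by a parameter count at each layer. The ratios of consecutive widths play no role.

Three limitations remain. First, we do not decide the window $2^{K_l-2}<d_l<2^{K_l}$ in general. For wide layers, the undecided part is essentially its top factor of two, where our argument loses because deleting a unit halves the available equations. Second, we do not describe the exceptional set, so networks with prescribed zero weights need a separate analysis. Third, the proof gives no efficient algorithm for recovering the parameters.

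## Supplement

Section S.1 proves the main results, and Section S.2 contains the remaining proofs. We use the following standard facts (Bochnak, Coste and Roy, 1998; van den Dries, 1998).

**(F1)** Projections of semialgebraic sets are semialgebraic, and semialgebraic maps do not raise dimension. Every semialgebraic set is a finite union of disjoint semialgebraic analytic manifolds, called strata.

**(F2)** A semialgebraic surjection has a semialgebraic section. A semialgebraic map on an analytic stratum is analytic off a thin set.

**(F3)** An analytic semialgebraic map $f$ on a connected open set has rank $\dim(\operatorname{im}f)$ off a thin set. Hence preimages of thin subsets of $\operatorname{im}f$ are thin.

**(F4)** For a nonempty semialgebraic set $S$, $\dim(\overline S\setminus S)<\dim S$.

### S.1. Proofs of the main results

**Lemma S.1.** *Consider (3.2) with $m$ observed units. Let $\nu$ be positive, and let $T\subseteq\mathbb R^H$ be a subspace with $\dim T+(m+1)(K+1)\le c_m$. Then, for $\theta$ outside a proper analytic subset, the differential of $\mu$ at $(\theta,\nu)$ is injective on $\mathbb R^{m(K+1)}\times T$.*

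*Proof.* By analyticity it suffices to find one such $\theta$. Let $D=\{\nu\cdot t: t\text{ affine on }H\}$, which has dimension $K+1$, and let $U=T+D$. The load of $(D,U)$ is at most $c_m$. So we can choose $w$ for which $A_w$ is injective.

Index $\mu$ by $y=1_J$. For a directed step, the derivative of $\mu_y$ in the direction $(t_1,\dots,t_m;g)$ is
$$
\sum_h\Big(g(h)+\nu(h)\sum_jy_j\,t_j(h)\big(1-f_h(\theta_j)\big)\Big)\prod_jf_h(\theta_j)^{y_j}.
$$
For an undirected step, the factors $1-f_h(\theta_j)$ are absent. Take $\theta_j=(\beta,w_j)$, multiply row $y$ by $e^{-\beta\sum_j y_j}$, and let $\beta\to-\infty$. In both cases the limit is $A_w(g,\nu t_1,\dots,\nu t_m)(y)$. This is an injective function of the direction, so the differential is injective for all sufficiently negative $\beta$. ∎

**Proof of Theorem 4.1.** Since $2p\le d\le c_{p-1}\le2^{p-1}$, we have $p\ge4$. For the last assertion, $2p\le d\le 2^{p-2}$ forces $p\ge6$, and then Lemma 3.5 gives $c_{p-1}\ge 2^{p-2}$.

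*Step 1: kernels after deleting a unit.* Let $\phi$ be local coordinates on any stratum of $\mathcal N$. Write $\mu^{-j}=(\mu_J)_{J\not\ni j}$, and let $R_j$ be the space of directions that change only $\theta_j$. The vector $\mu^{-j}$ does not depend on $\theta_j$. Apply Lemma S.1 with $m=p-1$ and with $T$ the tangent space of the stratum. Its hypothesis holds because $\dim T+p(K+1)\le d\le c_{p-1}$. We obtain
$$
\ker \mathrm d\mu^{-j}=R_j\qquad\text{for all }j\in[p] \tag{S.1}
$$
on an open dense set of $(\theta,\phi)$. There $\mathrm d\mu$ is injective, since the $R_j$ intersect trivially. This proves $\dim\mu(\Omega)=d$. The same argument gives (S.1) for the primed model, with spaces $R_j'$.

*Step 2: an analytic family of competitors.* Let $B\subseteq\Omega$ consist of the points that admit a competitor $(\theta',\nu')$ violating the conclusion. By (F1), $B$ is semialgebraic. Suppose that $\dim B=d$.

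By (F1) and (F2), there is a nonempty open subset $O$ of a $d$-dimensional stratum, contained in $B$, on which a violating competitor can be chosen as an analytic function
$$
\Psi:(\theta,\phi)\mapsto(\theta',\phi').
$$
Here $\phi'$ are coordinates on a single stratum of $\mathcal N'$. We shrink $O$ so that (S.1) holds on it.

Let $\mu'$ denote the primed moment map, so that $\mu=\mu'\circ\Psi$. Since $\mathrm d\mu$ is injective, so is $\mathrm d\Psi$. The target of $\Psi$ has dimension at most $d$, so $\Psi$ is a local diffeomorphism. In particular it is an open map, and we may shrink $O$ so that the primed version of (S.1) holds on $\Psi(O)$.

*Step 3: separation of variables.* From $\mu^{-j}=\mu'^{-j}\circ\Psi$ and (S.1) we get
$$
\mathrm d\Psi(R_j)=R'_j\qquad\text{for all }j.
$$
Comparing dimensions gives $K'=K$. Moreover, changing $\theta_j$ changes neither $\phi'$ nor any $\theta'_i$ with $i\ne j$.

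Take a box $O_1\times\dots\times O_p\times V\subseteq O$ and fix $\phi\in V$. Then $\nu$ and $\nu'$ are fixed, and $\theta_j'=\psi_j(\theta_j)$ depends only on $\theta_j\in O_j$. The identity $\mu=\mu'\circ\Psi$ now implies (3.4). By Lemma 3.6 the chosen competitor satisfies (4.1), which contradicts its choice. Hence $B$ is thin. ∎

**Proof of Theorem 3.2 and Theorem 3.3(b).** By Lemma 3.5, either hypothesis implies
$$
d_l\le c_{K_l-1}\qquad\text{for all } l<L.
$$
Under this condition we prove two claims by induction on $L$:

1. The set of observed distributions has dimension $d_0$.
2. The parameters that admit a non-equivalent competitor, in the sense of Definition 2.1, form a thin set.

Thin sets are null. There are finitely many competing architectures, so we may fix one, with depth $L'$ and counts $d_l'$.

If $L=0$, the observed laws are the positive product distributions, which form a set of dimension $K_0=d_0$. A network with a latent layer has more than $K_0$ parameters. So the competitor is also a product distribution, and it coincides with the given one.

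Let $L\ge1$. Write the parameter as $(\theta,\varphi)$, where $\varphi\in\mathbb R^{d_1}$ parametrizes the network formed by layers $1,\dots,L$. Let $\mathcal N$ be the set of laws $Q_1(\varphi)$. It is a latent family, and $\dim\mathcal N=d_1$ by induction. Thus $d=d_0$ in Theorem 4.1, which gives claim 1.

If $L'=0$, the competitor's laws form a set of dimension $K_0<d_0$. Its preimage is thin by (F3).

If $L'\ge1$, let $\mathcal N'$ be the set of the competitor's laws $Q_1'$. Then
$$
p(K_1'+1)+\dim\mathcal N'\le d_0'\le d_0,
$$
so Theorem 4.1 applies. By (F3), its exceptional set pulls back to a thin set of $(\theta,\varphi)$. Outside that set, $K_1'=K_1$, and after applying a symmetry to the competitor's first latent layer we have $\theta'=\theta$ and $Q_1'=Q_1$.

The two upper networks are comparable, have the same law on their bottom layer, and satisfy $d_1'\le d_1$. By induction they are equivalent for $\varphi$ outside a thin set. Since $\mathbb P_0$ is determined by $\theta$ and $\mathbb P_1$, the full networks are equivalent. This proves claim 2. ∎

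**Proof of Theorem 3.3(a).** We again induct on $L$, the case $L=0$ being clear. Choose $\varphi$ at which $\varphi\mapsto Q_1$ has injective differential, and let $T$ be the image of that differential. With $p=K_0$ and $K=K_1$,
$$
\dim T+(p+1)(K+1)=d_0+K+1\le(1+1/p)\,d_0\le c_p
$$
for $p\ge K^*$, by Lemma 3.5. Lemma S.1 with $m=p$ shows that the full Jacobian has rank $d_0$ at some point. By analyticity, it has rank $d_0$ almost everywhere. ∎

### S.2. Additional proofs

**Proof of Lemma 3.5.** For $g\in\mathbb R^H$ put
$$
E_g(y)=\sum_hg(h)\exp\Big(\sum_jy_jw_j^\top h\Big).
$$
The columns of $A_w$ are $E_g$, for $g$ in a basis of $U$, and $y_jE_g$, for $g$ in a basis of $D$ and $j\in[m]$. If $A_w$ is injective for one $w$, it is injective for almost all $w$.

Write $a=\dim D$ and $b=\dim U-a$, so that the load is $\Lambda=(m+1)a+b$. A pair is a *coordinate pair* if both spaces are spanned by indicator vectors $e_h$, $h\in H$. In that case we call $h$ a *double point* if $e_h\in D$, and a *simple point* if $e_h\in U\setminus D$.

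*Step 1: splitting.* Choose $\omega\in\mathbb R^K$ such that the numbers $\omega^\top h$, $h\in H$, are distinct. The *leading point* of a nonzero $g$ is the point of its support that maximizes $\omega^\top h$. Let $S$ be the set of leading points of elements of $D$, and let $S\sqcup S'$ be the corresponding set for $U$. Then $|S|=a$ and $|S'|=b$.

Choose a basis $\{u_h:h\in S\cup S'\}$ of $U$ such that $u_h$ has leading point $h$, $u_h(h)=1$, and $u_h\in D$ for $h\in S$. For a coordinate pair, take $u_h=e_h$.

Fix a threshold $\gamma$ different from all $\omega^\top h$. Let $S_+,S'_+$ be the points of $S,S'$ above the threshold, and $S_-,S_-'$ those below it. Denote their sizes by $a_\pm$ and $b_\pm$. Define
$$
\begin{aligned}
D_+&=\operatorname{span}\{e_h:h\in S_+\},&U_+&=\operatorname{span}\{e_h:h\in S\cup S'_+\},\\
D_-&=\operatorname{span}\{u_h:h\in S_-\},&U_-&=\operatorname{span}\{u_h:h\in S\cup S'_-\}.
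\end{aligned}
$$
We claim that $(D,U)$ is $m$-good if both $(D_+,U_+)$ and $(D_-,U_-)$ are $(m-1)$-good.

Fix $w_1,\dots,w_{m-1}$ that work for both pairs, and let $E'_g$ denote $E_g$ formed with these $m-1$ weights. Set $w_m=\tau\omega$, and multiply the rows with $y_m=1$ by $e^{-\tau\gamma}$. Write each column as a pair, consisting of its part on $y_m=0$ and its part on $y_m=1$. As $\tau\to\infty$,
$$
E_{u_h}=\Big(E'_{u_h},\ e^{\tau(\omega^\top h-\gamma)}\big(E'_{e_h}+o(1)\big)\Big).
$$
For $h\in S$, replace the column $E_{u_h}$ by $(1-y_m)E_{u_h}$. This subtracts another column, so it preserves the rank. After rescaling the columns individually, we obtain the following limits, where $j<m$.

| Column | Range of $h$ | Limit |
|---|---|---|
| $(1-y_m)E_{u_h}$ | $S$ | $(E'_{u_h},\,0)$ |
| $E_{u_h}$ | $S'_-$ | $(E'_{u_h},\,0)$ |
| $y_jE_{u_h}$ | $S_-$ | $(y_jE'_{u_h},\,0)$ |
| $y_mE_{u_h}$ | $S$ | $(0,\,E'_{e_h})$ |
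| $E_{u_h}$ | $S'_+$ | $(0,\,E'_{e_h})$ |
| $y_jE_{u_h}$ | $S_+$ | $(0,\,y_jE'_{e_h})$ |

The limit is block diagonal, and its blocks are the matrices (3.3) of the two smaller pairs. So $A_w$ is injective for large $\tau$, which proves the claim.

The plus pair is always a coordinate pair. The minus pair is one whenever $(D,U)$ is. Their loads, with respect to $m-1$ units, are
$$
\Lambda_\pm=a+(m-1)a_\pm+b_\pm,\qquad\Lambda_++\Lambda_-=\Lambda. \tag{S.2}
$$
For $m\ge2$, moving the threshold past one point transfers at most $m-1$ of load from one side to the other.

*Step 2: three families of good pairs.*

(i) *Suppose that $a=0$, and either $b\le2^m-1$, or $b\le 2^m$ and the pair is a coordinate pair.* Take $w_j=2^{j-1}\tau\omega$, and index the rows by $k=\sum_j2^{j-1}y_j$.

For a coordinate pair, the rows $k=0,\dots,b-1$ form a nonsingular Vandermonde matrix. In general, list the leading points $h_1,\dots,h_b$ in increasing order of $\omega^\top h$. The entry in row $k\ge1$ and column $u_{h_i}$ is $e^{k\tau\omega^\top h_i}(1+o(1))$. By the rearrangement inequality, the diagonal term dominates the determinant on rows $1,\dots,b$. So that determinant is nonzero for large $\tau$.

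(ii) *Suppose that $a=1$, $b=0$ and $m\ge2$.* The columns are $E_u,y_1E_u,\dots,y_mE_u$ for one $u\ne0$. For generic $w$ we have $E_u(y)\ne0$ at every $y\ne0$. These points affinely span $\mathbb R^m$, so the columns are independent.

(iii) *Suppose that the pair is a coordinate pair, $a=1$, $m\ge2$ and $\Lambda\le2^m$.* For $m=2$, only the case $b=1$ is new. Let $h$ be the double point and $h'$ the simple point. After dividing the rows by $E_{e_h}$, the columns are
$$
1,\quad y_1,\quad y_2,\quad z_1^{y_1}z_2^{y_2},\qquad\text{where } z_j=e^{w_j^\top(h'-h)}.
$$
They are independent when $z_1\ne1$ and $z_2\ne1$.

For $m\ge3$, choose $\omega$ so that the double point is the highest vertex of the cube. Place the threshold so that $a_+=1$ and $b_+=\min(b,2^{m-1}-m)$. Then both loads are at most $2^{m-1}$. The plus pair is good by induction, and the minus pair is good by (i).

*Step 3: the explicit bound.* Put $\epsilon=0$ for a coordinate pair and $\epsilon=4$ otherwise. We prove by induction on $m\ge3$ that a pair is $m$-good if
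$$
\Lambda+\epsilon\le\kappa_m:=2^{m-1}+m+1 .
$$
This gives $c_m\ge2^{m-1}+m-3\ge 2^{m-1}$.

Let $m=3$, so that $\kappa_3=8$. A non-coordinate pair has $\Lambda\le4$ and is covered by (i) or (ii). A coordinate pair with $a\le1$ is covered by (i) or (iii). The remaining case is $a=2$, $b=0$. A threshold between the two double points reduces it to two instances of (iii).

Let $m\ge4$, and consider $\Lambda_+-(\Lambda_-+\epsilon)$ as the threshold rises. This quantity starts at $(m-1)a+b-\epsilon$, ends at a nonpositive value, and falls in steps of at most $2(m-1)$.

If it starts nonnegative, some threshold makes its absolute value at most $m-1$. For that threshold,
$$
\max(\Lambda_+,\ \Lambda_-+\epsilon)\le\tfrac12(\kappa_m+m-1)=\kappa_{m-1}.
$$
If it starts negative, then $a\le1$, and the lowest threshold gives $\Lambda_+<\Lambda_-+\epsilon=a+\epsilon\le5\le\kappa_{m-1}$. In both cases Step 1 completes the induction.

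*Step 4: the asymptotic bound for coordinate pairs.* Fix $\eta\in(0,1/2)$. We show that coordinate pairs with $\Lambda\le(1-\eta)2^m$ are good for all large $m$.

We use the discrete ham sandwich theorem (Matoušek, 2003, Section 3.1). It states that, given two disjoint finite planar sets with no three points of their union collinear, some line leaves exactly half of each set, rounded down, in each open half-plane.

No three vertices of a cube are collinear, and this remains true after a generic linear map to the plane. Apply the theorem to the images of the double points and the simple points, and perturb the line. We obtain $\omega$ and $\gamma$ with
$$
a_\pm\le\lceil a/2\rceil,\qquad b_\pm\le\lceil b/2\rceil.
$$
The plus pair has $a_+$ double points and $b_++a_-$ simple points, and symmetrically for the minus pair. By induction, after $t$ rounds of such splitting, the numbers $a_t,b_t$ of double and simple points in every piece satisfy
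$$
a_t\le\lceil2^{-t}a\rceil,\qquad b_t\le2^{-t}(b+ta)+3 .
$$
Fix $s\ge2$ with $\eta2^s\ge s+4$. Let $m\ge2^s$ and $t=m-s$. Then $a\le2^m/m\le2^t$, so $a_t\le1$. The load of each piece is
$$
(s+1)a_t+b_t\le2^{-t}\Lambda+s+4\le2^s .
$$
Every piece is therefore $s$-good by (i) or (iii), and Step 1 shows that the original pair is $m$-good.

*Step 5: the asymptotic bound in general.* Let $(D,U)$ be any pair with relative load $\rho=\Lambda/2^m\le1-\eta$, where $m$ is large. By (S.2), $\Lambda_+$ increases from $a\le2^m/m$ to $\Lambda-a$ as the threshold falls. Lower the threshold as far as possible subject to
$$
\Lambda_+\le(1-\eta/4)2^{m-1}.
$$
The plus pair is then good by Step 4, applied with $\eta/4$.

There are two possibilities. Either $\Lambda_-=a\le2^{m-2}$, or $\Lambda_+>(1-\eta/4)2^{m-1}-m$. In the second case,
$$
\frac{\Lambda_-}{2^{m-1}}<2\rho-1+\frac\eta4+\frac{m}{2^{m-1}}\le\rho-\frac\eta2 .
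$$
So the minus pair has relative load at most $\max(1/2,\rho-\eta/2)$. Repeat the procedure on the minus pair. After at most $\lceil1/\eta\rceil$ rounds its relative load is at most $1/2$, and Step 3 applies. Hence $c_m\ge\lfloor(1-\eta)2^m\rfloor$ for all large $m$. ∎

**Proof of Proposition 3.1.** The parameters at or above layer $l$ affect $Q_0$ only through $Q_l$. This law lies in a simplex of dimension $2^{K_l}-1<d_l$. Hence the Jacobian of $Q_0$ has rank less than $d_0$ everywhere. Its rank is locally constant almost everywhere, so almost every parameter lies on a curve along which $Q_0$ is constant. Equivalence classes are finite, so this curve contains non-equivalent parameters. ∎

**Proof of Corollary 4.2.** Here $d=p(K+1)+2^K-1$. For $p=K+3$, the inequality $d\le2^{p-2}$ reads $(K+1)(K+3)\le2^K+1$. This holds for $K\ge6$, and the inequality $d\le 2^{p-2}$ persists as $p$ increases.

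For $p=K+2$ we have $d=(\tfrac12+o(1))2^{p-1}$, which is at most $c_{p-1}$ for large $K$. In both cases Theorem 4.1 applies. If $p\le K$, then $d\ge2^p$, and we argue as for Proposition 3.1. ∎

**Proof of Proposition 5.1.** Apply $\sigma$ to each coordinate of $\vartheta$. This identifies the parameter space with $(0,1)^{d_0}$, on which $Q_0$ is rational. Let $\Gamma$ be the graph of $Q_0$.

Let $Z_1$ be the projection of $\overline\Gamma\setminus\Gamma$ to the space of distributions. By (F4), $\dim Z_1<d_0$. Let $Z_2$ be the image of the set where the Jacobian has rank less than $d_0$. By Theorem 3.2 and (F3), $\dim Z_2<d_0$. Consequently, for almost every $\vartheta$, the fiber through $\vartheta$ is the finite set $[\vartheta]$, and $Q_0(\vartheta)\notin Z_1\cup Z_2$.

Suppose that $Q_0(\vartheta_k)\to Q_0(\vartheta)$. Since $Q_0(\vartheta)\notin Z_1$, the sequence $\vartheta_k$ is bounded in $\mathbb R^{d_0}$, and all its limit points lie in $[\vartheta]$. Since $Q_0(\vartheta)\notin Z_2$, the map $Q_0$ is an immersion at each point of $[\vartheta]$, so it has a Lipschitz inverse on a neighborhood of each such point. The stated inequality follows.

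Finally, let $\hat Q$ be the empirical distribution. The likelihood assumption gives
$$
\mathrm{KL}\big(\hat Q\,\|\,Q_0(\hat\vartheta)\big)\le\mathrm{KL}\big(\hat Q\,\|\,Q_0(\vartheta)\big)=O_P(1/n).
$$
By Pinsker's inequality and the triangle inequality, $\|Q_0(\hat\vartheta)-Q_0(\vartheta)\|_1=O_P(n^{-1/2})$. The first part of the proposition now gives the rate. ∎
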